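\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1: }}{$\diamondsuit$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\lss}{L\setminus\Lambda}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\hs}{\hat s}
\newcommand{\hL}{\hat L}
\newcommand{\hN}{\hat N}
\newcommand{\hl}{\hat\Lambda}
\newcommand{\mcn}{{\mathcal N}}
\newcommand{\Clust}{\operatorname{Clust}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{A sharp thinness condition for singular sets of conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Frances proved that in dimension $n\geq3$, the essential singularities of a conformal immersion defined off a closed set $\Lambda$ are of Kleinian type if $\HH^{n-1}(\Lambda)=0$. We obtain this classification as soon as smooth paths can be approximated by uniformly H\"older paths missing $\Lambda$, with any exponent. Such sets may have positive volume. For real-analytic metrics it suffices that $\Lambda$ be nowhere dense and not separate locally, and this is optimal. The same topological statement is false for smooth metrics: we construct a counterexample for every modulus of continuity which is not dominated by a power.

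\section{Introduction}

Let $(L,g)$ and $(N,h)$ be connected smooth Riemannian manifolds of the same dimension $n\geq3$. Let $\Lambda\subset L$ be closed and nowhere dense, and let $s:\lss\to N$ be a smooth conformal immersion. We keep this notation throughout. The \emph{cluster set} $\Clust(x)$ of a point $x$ consists of the limits in $N$ of sequences $s(x_k)$ with $x_k\to x$. A point $x\in\Lambda$ is \emph{removable} if $s$ has a limit in $N$ at $x$, a \emph{pole} if $\Clust(x)$ is empty, and \emph{essential} otherwise. Thus $\Lambda=\Lambda_{rem}\cup\Lambda_{pole}\cup\Lambda_{ess}$. We call $\Lambda$ \emph{minimal essential} if $\Lambda_{rem}=\emptyset$ and $\Lambda_{ess}\neq\emptyset$.

Frances \cite{F2} showed that when the Hausdorff measure $\HH^{n-1}(\Lambda)$ vanishes, $s$ extends conformally across its removable points, and all essential singularities come from Kleinian groups. (Embeddings had been studied earlier in \cite{F1}.) To our knowledge, no weaker hypothesis was known to give this classification. Neither the conclusion nor the Kleinian examples involve a measure, so one would like to assume only that $\Lambda$ does not separate $L$ locally. We prove this topological statement for real-analytic metrics and disprove it for smooth ones. In the smooth case we then find exactly which moduli of continuity restore it.

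A linear analogue, the extension of parallel sections, was studied by Di Scala and Manno \cite{DM} and by Kirschner \cite{Ki}. They treat submanifolds, certain planar sets and certain sets of positive measure, and Kirschner gives a counterexample for a connection which is only continuous.

\subsection{Avoidable sets}

A \emph{modulus} is a continuous, concave, increasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$.

\begin{definition}
A closed set $\Lambda\subset L$ is \emph{avoidable} if every smooth path $c:[0,1]\to L$ is a uniform limit of continuous paths $c_j:[0,1]\to\lss$. It is \emph{$\mu$-avoidable} if the $c_j$ can be chosen so that
$$d(c_j(t),c_j(t'))\leq H\mu(|t-t'|),$$
with $H$ independent of $j$. It is \emph{H\"older avoidable} if this can be done with $\mu(t)=t^\alpha$, for some $\alpha>0$ which may depend on $c$.
\end{definition}

The avoidable sets are the nowhere dense closed sets which disconnect no connected open set (Lemma \ref{lem.avoid}). They include all closed sets of topological dimension at most $n-2$ \cite[Chap.~IV]{HW}.

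The H\"older avoidable sets include those with $\HH^{n-1}(\Lambda)=0$. They also include the products $C^n\subset\R^n$ for any Cantor set $C\subset\R$, even of positive measure, the limit sets of all classical Schottky groups, and the images of all these sets under bi-H\"older homeomorphisms (Section \ref{sec.avoid}). The approximating paths need not have bounded length.

We work under either of the following hypotheses.
\begin{itemize}
\item[(H)] $\Lambda$ is H\"older avoidable.
\item[(A)] $\Lambda$ is avoidable, and the conformal structures of $L$ and $N$ are real-analytic.
\end{itemize}
A conformal structure is real-analytic if, in some analytic atlas, it has local analytic representatives. Conformally flat structures are examples.

\subsection{Extension and local classification}

\begin{theorem}\label{thm.ext}
Assume {\rm(H)} or {\rm(A)}. Then $\Lambda_{rem}$ is open in $\Lambda$, and $s$ extends to a conformal immersion of $L\setminus(\Lambda_{pole}\cup\Lambda_{ess})$ into $N$.
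\end{theorem}

This reduces the study of essential points to minimal essential sets, which our main theorem classifies. We write $\Lambda(\Gamma)$ for the limit set of a Kleinian group $\Gamma$, and $\Omega(\Gamma)$ for its complement.

\begin{theorem}\label{thm.local}
Assume {\rm(H)} or {\rm(A)}, and let $\Lambda$ be minimal essential. Then $L$ and $N$ are conformally flat, and:
\begin{enumerate}
\item There are an infinite Kleinian group $\Gamma\subset PO(1,n+1)$, a dense connected open set $\Omega\subset\Sn$ on which $\Gamma$ acts freely and properly discontinuously, and a conformal diffeomorphism $\psi:N\to\Omega/\Gamma$.
\item Every point of $L$ has a neighborhood $U$ with a conformal diffeomorphism $\varphi:U\to V\subset\Sn$ such that $\varphi(U\setminus\Lambda)=V\cap\Omega$ and
$$\psi\circ s=\pi\circ\varphi\quad\text{on }U\setminus\Lambda,$$
where $\pi:\Omega\to\Omega/\Gamma$ is the projection. Moreover $\varphi(U\cap\Lambda)=V\cap\partial\Omega$ and $\varphi(U\cap\Lambda_{ess})=V\cap\Lambda(\Gamma)$.
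\end{enumerate}
\end{theorem}

When $\HH^{n-1}(\Lambda)=0$, these are Theorems 1.1 and 1.4 of \cite{F2}.

\subsection{Optimality of the hypotheses}

\begin{theorem}\label{thm.counter}
Let $n\geq3$, and let $\mu$ be a modulus which is not $O(t^\alpha)$ at $0$ for any $\alpha>0$. There exist smooth metrics $g,h$ on the torus ${\bf T}^n$, a nonempty $\mu$-avoidable compact set $\Lambda$ with $\HH^{n-1}(\Lambda)<\infty$, and a local isometry
$$s:({\bf T}^n\setminus\Lambda,g)\to({\bf T}^n,h),$$
such that every point of $\Lambda$ is essential and $h$ is not conformally flat.
\end{theorem}

Hence \emph{the classification holds for all smooth metrics and all $\mu$-avoidable sets if and only if $\mu(t)=O(t^\alpha)$ for some $\alpha>0$}. Also, the condition $\HH^{n-1}(\Lambda)=0$ cannot be relaxed to $\HH^{n-1}(\Lambda)<\infty$, even for sets which do not separate locally.

Theorems \ref{thm.ext} and \ref{thm.local} have the following consequences.

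\begin{corollary}\label{cor.picard}
Assume {\rm(H)} or {\rm(A)}.
\begin{enumerate}
\item If $\Lambda$ is minimal essential, then $s(U\setminus\Lambda)=N$ for every neighborhood $U$ of an essential point.
\item If $s$ is injective, then $\Lambda_{ess}=\emptyset$. If in addition $L$ and $N$ are compact, $s$ extends to a conformal diffeomorphism.
\end{enumerate}
\end{corollary}

In the analytic category, the second point shows that avoidability is necessary for each individual set with connected complement:

\begin{proposition}\label{prop.necessary}
Let $\Lambda$ be closed and nowhere dense in a real-analytic Riemannian manifold $L$, with $\lss$ connected. If $\Lambda$ is not avoidable, some isometric embedding of $\lss$ into a connected real-analytic Riemannian $n$-manifold has an essential point.
\end{proposition}

For smooth metrics, our sharpness statement concerns moduli and not individual sets. In particular, we do not know whether the set in Theorem \ref{thm.counter} can be chosen totally disconnected.

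\subsection{Global classification}

\begin{theorem}\label{thm.global}
In the situation of Theorem \ref{thm.local}, let $L$ be compact. Then $s$ is a covering map. Suppose moreover that one essential point has a neighborhood $U$ such that the loops of $U\setminus\Lambda$ are contractible in $\lss$. Then $L$ is conformally diffeomorphic to $\Omega(\Gamma')/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$ acting freely on $\Omega(\Gamma')$, in such a way that $s$ becomes the natural map $\Omega/\Gamma'\to\Omega/\Gamma$.
\end{theorem}

The condition on loops holds when $\HH^{n-2}(\Lambda)=0$ \cite[Lemma 6.2]{F2}, which is the hypothesis of the global theorem of \cite{F2}.

\subsection{Organization of the paper}

Section \ref{sec.prelim} contains preliminaries, and Section \ref{sec.ext} proves Theorem \ref{thm.ext}. From \cite{F2} we take the use of Cartan connections and holonomy sequences, the idea of excluding sequences which collapse a cone, and the deduction of flatness by rescaling. The proofs there use dense families of conformal geodesics missing $\Lambda$, which are not available here. They are replaced by Proposition \ref{prop.key}. Its proof combines a contact of infinite order between the two geometries with a dyadic argument in the spirit of the sewing lemma \cite{Gu,FPM}. Sections \ref{sec.local} and \ref{sec.global} prove Theorems \ref{thm.local} and \ref{thm.global}. Section \ref{sec.counter} contains the counterexamples.

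\section{Cartan connections and avoidable sets}\label{sec.prelim}

\subsection{The M\"obius group}

Write $\Sn=\R^n\cup\{\infty\}$ and $G=PO(1,n+1)$, and let $P\subset G$ be the stabilizer of $0$. The Lie algebra of $G$ splits as $\mathfrak g=\R^n\oplus\mathfrak p$, where $e^u$ is the translation by $u\in\R^n$. We extend the Euclidean norm to $\mathfrak g$. With $I(u)=u/|u|^2$, every $p\in P$ has the form
\begin{equation}\label{eq.P}
p(u)=I\big(\lambda^{-1}A(I(u)-w)\big),\qquad\lambda>0,\ A\in O(n),\ w\in\R^n.
\end{equation}

We use two classical facts. By Liouville's theorem, a conformal immersion of a connected open subset of $\Sn$ into $\Sn$ is the restriction of an element of $G$. By the \emph{convergence property} (see \cite{GM}), an unbounded sequence in $G$ has a subsequence $(\gamma_k)$ such that, for some points $z^\pm$,
$$\gamma_k^{\pm1}\to z^\pm\quad\text{locally uniformly on }\Sn\setminus\{z^\mp\}.$$
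Suppose that the $\gamma_k$ lie in a group $\Gamma$ acting properly discontinuously on an open set $\Omega$. Then $z^\pm\notin\Omega$. The set of all such points $z^+$ is $\Lambda(\Gamma)$, and it is the set of accumulation points of any orbit in $\Omega$.

\subsection{The Cartan connection}

We recall some facts from \cite[Chap.~IV]{Ko} and \cite[Chap.~7]{Sh}. The conformal structure of $L$ determines a principal $P$-bundle $\pi_L:\hL\to L$ and a $\mathfrak g$-valued $1$-form $\omega^L$ on $\hL$, which is an isomorphism on each tangent space. The induced isomorphisms $T_xL\to\mathfrak g/\mathfrak p=\R^n$ are conformal. For paths $\hat c$ in $\hL$ and $b$ in $P$,
\begin{equation}\label{eq.gauge}
\omega^L\big((\hat c\,b)'\big)=\mathrm{Ad}(b^{-1})\,\omega^L(\hat c')+b^{-1}b'.
\end{equation}
These data are real-analytic if the conformal structure is. The map $s$ lifts to a $P$-equivariant map $\hs:\hL\setminus\hl\to\hN$ with $\hs^*\omega^N=\omega^L$, where $\hl=\pi_L^{-1}(\Lambda)$.

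We give $\hL$ the Riemannian metric $|\omega^L|^2$, with distance $d$ and balls $B(a,r)$. To \emph{roll} a smooth path $u(t)$ of $\mathfrak g$ from $a\in\hL$ is to solve $\omega^L(\hat c')=u'$ with $\hat c(0)=a$. The two paths have the same length, so all short enough paths can be rolled from all points of a given compact set. The endpoint obtained by rolling $t\mapsto tu$, $t\in[0,1]$, is denoted $\exp(a,u)$. The maps $u\mapsto\exp(a,u)$ on $\mathfrak g$ and $u\mapsto\pi_L\exp(a,u)$ on $\R^n$ are local diffeomorphisms at $0$.

\subsection{Avoidable sets}\label{sec.avoid}

\begin{lemma}\label{lem.avoid}
A closed set $\Lambda$ is avoidable if and only if it is nowhere dense and $U\setminus\Lambda$ is connected for every connected open set $U$. If $\Lambda$ is avoidable or H\"older avoidable, then so is $\hl$.
\end{lemma}

\begin{pf}
Let $\Lambda$ be avoidable. Approximating constant paths shows that $\lss$ is dense. Approximating paths of $U$ shows that any two points of $U\setminus\Lambda$ lie in the same component of this set. For the converse, cover a path by a chain of small balls, choose points off $\Lambda$ in the consecutive intersections, and join them off $\Lambda$ within the balls.

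Let $\hat c$ be a smooth path above $c$. Near the graph of $c$ in $[0,1]\times L$, there is a smooth map $\sigma$ to $\hL$ with $\pi_L\sigma(t,x)=x$ and $\sigma(t,c(t))=\hat c(t)$. The paths $\sigma(t,c_j(t))$ approximate $\hat c$ as required.
\end{pf}

Call $\lss$ \emph{locally quasiconvex} if nearby points $x,y\notin\Lambda$ are joined in $\lss$ by a path of length $O(d(x,y))$, uniformly on compact subsets of $L$. See \cite{KKR,LRST} for this and related conditions. It holds if $\HH^{n-1}(\Lambda)=0$, since in a chart the segments $[x,z]$ and $[z,y]$ miss $\Lambda$ for almost every $z$. It holds for $C^n$: move $x$ and $y$ slightly so that none of their coordinates is in $C$, then change one coordinate at a time. It holds for classical Schottky limit sets, which are covered by finitely many disjoint closed round balls of arbitrarily small radii, so that one can go around the balls.

\begin{lemma}
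If $\lss$ is dense and locally quasiconvex, and $f$ is a homeomorphism of $L$ with $f^{\pm1}$ locally H\"older, then $f(\Lambda)$ is H\"older avoidable.
\end{lemma}

\begin{pf}
If $c$ is smooth, $f^{-1}c$ is $\alpha$-H\"older for some $\alpha\in(0,1]$. Choose points off $\Lambda$ within $j^{-\alpha}$ of the points $f^{-1}c(i/j)$, and join consecutive ones by paths in $\lss$ of length $O(j^{-\alpha})$. We get a path with speed $O(j^{1-\alpha})$, at distance $O(j^{-\alpha})$ from $f^{-1}c$. It is therefore $\alpha$-H\"older, with a constant independent of $j$. Now apply $f$.
\end{pf}

\section{Extension results}\label{sec.ext}

In Sections \ref{sec.ext} to \ref{sec.global} we assume (H) or (A).

\subsection{Bounded holonomy}

Embed $\hN$ properly in a Euclidean space, with distance $|q-q'|$. If $a,b\in\hL$ are close, then $b=\exp(a,u)$ for a unique small $u$, and we put
$$T_{ab}\,q=\exp(q,u),\qquad q\in\hN.$$
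This is a smooth function of $(a,b,q)$ near the set $\{a=b\}$, and $T_{aa}$ is the identity. If $f$ maps an open subset of $\hL$ to $\hN$ and $f^*\omega^N=\omega^L$, then
\begin{equation}\label{eq.T}
f(b)=T_{ab}f(a)\quad\text{when $d(a,b)$ is small,}
\end{equation}
uniformly for $a$ in a compact subset of the domain of $f$. The main point is that for $f=\hs$, this remains uniform near $\hl$.

\begin{proposition}\label{prop.key}
Let $K\subset\hL$ and $K'\subset\hN$ be compact. There is $r>0$ such that, if $a\in K\setminus\hl$ and $\hs(a)\in K'$, then $\hs(b)=T_{ab}\hs(a)$ for all $b\in B(a,r)\setminus\hl$.
\end{proposition}

\begin{lemma}\label{lem.triangle}
Let $K\subset\hL$ and $K'\subset\hN$ be compact. There are $r>0$ and constants $C_k$ with the following property. If $a\in K\setminus\hl$, $q=\hs(a)\in K'$ and $b,b'\in B(a,r)$, then for every $k\geq1$,
$$|T_{bb'}T_{ab}\,q-T_{ab'}\,q|\leq C_k\big(d(a,b)+d(a,b')\big)^k.$$
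\end{lemma}

\begin{pf}
For small $r$, the difference is a smooth function of $(a,q,b,b')$ near the compact set given by $a\in K$, $q\in K'$ and $d(a,b),d(a,b')\leq r$. Its derivatives of each order are bounded on this set. When $q=\hs(a)$, it vanishes for all $(b,b')$ near $(a,a)$, because both terms equal $\hs(b')$ by (\ref{eq.T}). Taylor's formula at $(a,a)$ gives the estimate.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop.key}]
Choose $r$ so that $T_{ab}q$ is defined for $a\in K$, $q\in K'$ and $b\in B(a,r)$.

Under (A) we use analytic continuation, as in \cite[Chap.~VI]{KN}. The map $f(b)=T_{ab}\hs(a)$ is analytic on $B(a,r)$ and equals $\hs$ near $a$. So $f^*\omega^N=\omega^L$ on the whole ball. By (\ref{eq.T}), the set where $f=\hs$ is open and closed in $B(a,r)\setminus\hl$, which is connected by Lemma \ref{lem.avoid}.

Now assume (H). Let $b=\exp(a,u)\in B(a,r)\setminus\hl$, and put
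$$c(t)=\exp(a,tu),\qquad q(t)=\exp(\hs(a),tu),\qquad t\in[0,1].$$
We must show that $\hs(b)=q(1)$. By Lemma \ref{lem.avoid}, there are paths $c_j\to c$ in $\hL\setminus\hl$ with $d(c_j(t),c_j(t'))\leq H|t-t'|^\alpha$. They lie in a compact set $K_1$. Put $q_j=\hs\circ c_j$, so that $q_j(0)\to q(0)$ and $q_j(1)\to\hs(b)$. Let $K_1'$ be a compact neighborhood of $q([0,1])$. For large $j$, let $t_j\leq1$ be maximal with $q_j([0,t_j])\subset K_1'$.

{\it Step 1: an estimate independent of $j$.} Fix a small $\ell_0>0$, independent of $j$. For $\ell\leq\ell_0$ set
$$\Delta_j(\ell)=\sup\big\{|q_j(t')-T_{c_j(t)c_j(t')}\,q_j(t)|\ :\ 0\leq t\leq t'\leq t_j,\ t'-t\leq\ell\big\}.$$
Let $m=(t+t')/2$, and abbreviate $T_{c_j(t)c_j(t')}$ to $T_{tt'}$. Then
\begin{align*}
q_j(t')-T_{tt'}q_j(t)={}&\big[q_j(t')-T_{mt'}q_j(m)\big]+\big[T_{mt'}q_j(m)-T_{mt'}T_{tm}q_j(t)\big]\\
&+\big[T_{mt'}T_{tm}q_j(t)-T_{tt'}q_j(t)\big].
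\end{align*}
The points $q_j(m)$ and $T_{tm}q_j(t)$ lie in a fixed compact set. On it, the maps $T_{mt'}$ have a common Lipschitz constant $\kappa$. Lemma \ref{lem.triangle}, applied to $K_1$ and $K_1'$, bounds the third bracket. Hence, for every $k$,
$$\Delta_j(\ell)\leq(1+\kappa)\,\Delta_j(\ell/2)+C_k(2H)^k\ell^{k\alpha}.$$
Choose $k$ with $k\alpha\geq2$ and $2^{k\alpha}\geq2(1+\kappa)$, and iterate this inequality. The iteration stops: the image of $c_j$ is a compact subset of $\hL\setminus\hl$, so (\ref{eq.T}) gives $\Delta_j(2^{-i}\ell)=0$ for large $i$. Summing a geometric series of ratio at most $1/2$, we obtain
\begin{equation}\label{eq.sew}
\Delta_j(\ell)\leq C\ell^2,
\end{equation}
with $C$ independent of $j$.

{\it Step 2: passage to the limit.} Freeze $q_j$ after time $t_j$. By (\ref{eq.sew}) and the H\"older bound on $c_j$, the frozen paths are equicontinuous. Along a subsequence, $t_j\to t_*$ and they converge uniformly to a path $q_*$. For $0\leq t<t'<t_*$ with $t'-t$ small, (\ref{eq.sew}) gives
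$$|q_*(t')-\exp(q_*(t),(t'-t)u)|\leq C(t'-t)^2.$$
So $q_*$ is an integral curve of the vector field $(\omega^N)^{-1}(u)$, and $q_*=q$ on $[0,t_*]$. In particular $q_j(t_j)$ tends to $q(t_*)$, an interior point of $K_1'$. This forces $t_j=1$ for large $j$, and then $\hs(b)=\lim q_j(1)=q(1)$.
\end{pf}

\begin{corollary}\label{cor.bounded}
Suppose that $\hat x_k\in\hL\setminus\hl$ converges to a point $\hat x$ above $x\in\Lambda$, and that $\hs(\hat x_k)$ converges in $\hN$. Then $s$ extends to a conformal immersion near $x$.
\end{corollary}

\begin{pf}
For large $k$, the smooth map $f(b)=T_{\hat x_kb}\,\hs(\hat x_k)$ extends $\hs$ to a ball containing $\hat x$. By density, $f^*\omega^N=\omega^L$. If $\sigma$ is a local section of $\hL$ through $\hat x$, then $\pi_N\circ f\circ\sigma$ extends $s$. It is a conformal immersion, because its differential is the identity of $\mathfrak g/\mathfrak p$ in the frames $\sigma$ and $f\circ\sigma$.
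\end{pf}

\subsection{Unbounded holonomy}

Let $\Lambda_0$ be the set of points of $\Lambda$ near which $s$ extends to a conformal immersion. In this subsection we assume $\Lambda_0=\emptyset$. By Corollary \ref{cor.bounded}, this implies:
\begin{equation}\label{eq.closed}
\text{the graph of $\hs$ is closed in $\hL\times\hN$.}
\end{equation}

\begin{lemma}\label{lem.roll}
Let $\hat x\in\hL\setminus\hl$ and $\hs(\hat x)=\hat y\,p$, with $p\in P$. Let $u(t),v(t)$ be smooth paths in $\R^n$ starting at $0$, with $v(t)=p(u(t))$. Suppose that $u$ rolls from $\hat x$ to a path $\hat c$, and $v$ rolls from $\hat y$ to a path $\hat e$. Then $\pi_L\hat c$ misses $\Lambda$, and $s\circ\pi_L\hat c=\pi_N\hat e$.
\end{lemma}

\begin{pf}
The path $b=e^{-v}pe^{u}$ lies in $P$ and starts at $p$. By (\ref{eq.gauge}),
$$\omega^N((\hat e\,b)')=(e^vb)^{-1}(e^vb)'=(pe^u)^{-1}(pe^u)'=u'=\omega^L(\hat c').$$
The set of times at which $(\hat c,\hat e\,b)$ lies in the graph of $\hs$ contains $0$. It is open by uniqueness for differential equations, and closed by (\ref{eq.closed}).
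\end{pf}

\begin{proposition}\label{prop.branches}
Let $x\in\Lambda$ and $y\in\Clust(x)$. There are a ball $B$ around $y$ and conformal maps $\sigma_k:B\to\lss$ with $s\circ\sigma_k=\mathrm{id}$, such that $\sigma_k\to x$ and $d\sigma_k\to0$ uniformly.
\end{proposition}

\begin{pf}
Choose $\hat x_k\to\hat x$ above $x$ and $\hat y_k\to\hat y$ above $y$, with $\hs(\hat x_k)=\hat y_kp_k$. The sequence $(p_k)$ of $P$ is a holonomy sequence in the sense of \cite{F2}. Let $\lambda_k,A_k,w_k$ be its parameters in (\ref{eq.P}). For a small $r>0$, the maps
$$E_k(u)=\pi_L\exp(\hat x_k,u),\qquad E_k'(u)=\pi_N\exp(\hat y_k,u)$$
are embeddings of the ball $\{|u|\leq r\}\subset\R^n$, and converge smoothly to embeddings $E$ and $E'$.

We claim that $(1+|w_k|)/\lambda_k$ is bounded. If not, pass to a subsequence along which it tends to infinity, and along which $w_k=|w_k|\nu_k$ for unit vectors $\nu_k\to\nu$. Fix $u$ with $|u|<r$ and $\langle u,\nu\rangle<0$. For large $k$ we have $\langle u,w_k\rangle\leq0$. By (\ref{eq.P}), the path $p_k(tu)$, $t\in[0,1]$, then stays in $\R^n$ and has length
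$$\lambda_k\int_{1/|u|}^\infty\frac{d\tau}{\big|\tau u/|u|-w_k\big|^2}\leq\lambda_k\int_{1/r}^\infty\frac{d\tau}{\tau^2+|w_k|^2}=O\Big(\frac{\lambda_k}{1+|w_k|}\Big).$$
This tends to $0$, so Lemma \ref{lem.roll} gives $s(E_k(u))\to y$. Hence $s(E(u))=y$ whenever $E(u)\notin\Lambda$. So the immersion $s$ is constant on a nonempty open set, which is absurd. The claim follows.

By (\ref{eq.P}), $p_k$ is the composition of the dilation $u\mapsto\lambda_ku$ and of the element
$$l_k:u\mapsto I\big(A_kI(u)-\lambda_k^{-1}A_kw_k\big).$$
By the claim, $(l_k)$ is bounded in $P$. Passing to a subsequence, replacing $\hat y_k$ by $\hat y_kl_k$, and redefining $E_k'$ and $r$ accordingly, we may assume $p_k(u)=\lambda_ku$. The $\lambda_k$ are bounded away from $0$. By (\ref{eq.closed}), no subsequence of $\hs(\hat x_k)$ converges, so $\lambda_k\to\infty$. Lemma \ref{lem.roll} now gives
$$s\big(E_k(u/\lambda_k)\big)=E_k'(u)\qquad(|u|\leq r).$$
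For large $k$, the images of the $E_k'$ contain a fixed ball $B$ around $y$. Take $\sigma_k=E_k\circ\lambda_k^{-1}(E_k')^{-1}$.
\end{pf}

\begin{corollary}\label{cor.flat}
If $x\in\Lambda$ is not a pole, then $\Clust(x)=N$, and $L$ and $N$ are conformally flat.
\end{corollary}

\begin{pf}
The set $\Clust(x)$ is closed and nonempty. It is open by Proposition \ref{prop.branches}, so it equals $N$. Consider the Weyl tensor, of type $(1,3)$, if $n\geq4$, and the Cotton tensor, of type $(0,3)$, if $n=3$. It is conformally invariant. Its norm at $y\in N$ is its norm at $\sigma_k(y)$ multiplied by $\|d\sigma_k(y)\|^2$, respectively $\|d\sigma_k(y)\|^3$. So it vanishes on $N$. It then vanishes on $\lss$, and on $L$ by density.
\end{pf}

\subsection{Proof of Theorem \ref{thm.ext}}

The set $\Lambda_0$ is open in $\Lambda$. Since $\lss$ is dense, the local extensions of $s$ fit together to a conformal immersion $s'$ on the complement of $\Lambda'=\Lambda\setminus\Lambda_0$. The set $\Lambda'$ still satisfies (H) or (A), and $s'$ extends near none of its points. Again by density, $s$ and $s'$ have the same cluster sets. By Corollary \ref{cor.flat}, the cluster set of a point of $\Lambda'$ is empty or equal to $N$, so this point is not removable. Hence $\Lambda_{rem}=\Lambda_0$. $\diamondsuit$

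\section{Proof of the local classification theorem}\label{sec.local}

Let $\Lambda$ be minimal essential. Then (\ref{eq.closed}) holds, and $L$ and $N$ are conformally flat by Corollary \ref{cor.flat}.

\subsection{The target manifold is Kleinian}

By Liouville's theorem, the germs of conformal immersions of $N$ into $\Sn$ form a covering space of $N$, and $G$ acts simply transitively on its fibers. Let $\mcn$ be a connected component and $\Gamma\subset G$ its stabilizer. Then $\pi:\mcn\to N$ is a Galois covering with group $\Gamma$. Evaluation of germs is a $\Gamma$-equivariant conformal immersion $\delta:\mcn\to\Sn$.

Let $\varphi:U\to V\subset\Sn$ be a conformal chart of $L$, with $U$ connected. For $z\in U\setminus\Lambda$, let $\tilde s(z)$ be the germ at $s(z)$ of $\varphi\circ s^{-1}$, where $s^{-1}$ is the local inverse sending $s(z)$ to $z$. The set $U\setminus\Lambda$ is connected. After composing $\varphi$ with an element of $G$, we may therefore assume that $\tilde s$ takes values in $\mcn$. We have $\pi\tilde s=s$ and $\delta\tilde s=\varphi$.

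\begin{lemma}\label{lem.sheet}
The set $Y=\tilde s(U\setminus\Lambda)$ is open and closed in $\delta^{-1}(V)$, and $\delta$ is injective on it.
\end{lemma}

\begin{pf}
Only closedness needs proof. Let $\tilde s(z_k)\to w\in\delta^{-1}(V)$, so that $z_k\to z=\varphi^{-1}\delta(w)$. Let $\delta^{-1}$ be the local inverse of $\delta$ through $w$. The conformal immersion $f=\pi\delta^{-1}\varphi$ is defined near $z$, and agrees with $s$ near $z_k$ for large $k$. If $\hat z_k$ is a convergent sequence above $z_k$, then $\hs(\hat z_k)=\hat f(\hat z_k)$ converges. By (\ref{eq.closed}), $z\notin\Lambda$, and so $w=\tilde s(z)\in Y$.
\end{pf}

Now let $U$ contain an essential point $x$. Take $B$ and $\sigma_k$ from Proposition \ref{prop.branches}, with $B$ simply connected, and fix a lift $\tilde B\subset\mcn$ of $B$. For large $k$, the map $\tilde s\sigma_k$ is a section of $\pi$ over $B$. Its image is $\gamma_k\tilde B$ for some $\gamma_k\in\Gamma$, and it lies in $Y$. The sets $\gamma_k\delta(\tilde B)=\varphi\sigma_k(B)$ shrink to $\varphi(x)$. So $(\gamma_k)$ is unbounded, and along a subsequence
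\begin{equation}\label{eq.contract}
\gamma_k\to\varphi(x)\quad\text{locally uniformly on }\Sn\setminus\{z^-\}
\end{equation}
for some point $z^-$.

The set $\delta^{-1}(z^-)$ is closed and discrete, so its complement in $\mcn$ is connected. Any two points of this complement lie in a compact connected subset $K$ of it which meets $\tilde B$. For large $k$, the set $\gamma_kK$ lies in $\delta^{-1}(V)$ by (\ref{eq.contract}), and it meets $Y$. By Lemma \ref{lem.sheet} it lies in $Y$, so $\delta$ is injective on $K$. A local diffeomorphism which is injective on a dense open set is injective. Thus $\delta$ identifies $\mcn$ with a connected open set $\Omega\subset\Sn$, and $N$ with $\Omega/\Gamma$. The group $\Gamma$ is infinite, and acts freely and properly discontinuously on $\Omega$.

\subsection{End of the proof of Theorem \ref{thm.local}}

Return to an arbitrary chart, normalized as above. The set $Y=\varphi(U\setminus\Lambda)$ is closed in $V\cap\Omega$ and dense in $V$. Hence $Y=V\cap\Omega$ and $\varphi(U\cap\Lambda)=V\cap\partial\Omega$. The identity $\pi\tilde s=s$ is the commutation relation of the theorem. For a chart around an essential point, $\Omega$ is dense in $V$, and by (\ref{eq.contract}) it is then dense in $\Sn$.

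If $x\in U$ is essential, (\ref{eq.contract}) gives $\varphi(x)\in\Lambda(\Gamma)$. Conversely, if $\varphi(x)\in\Lambda(\Gamma)$, every fiber of $\pi$ accumulates at $\varphi(x)$, so $x$ is essential. $\diamondsuit$

\subsection{Proof of Corollary \ref{cor.picard}}

The first point holds because every fiber of $\pi$ accumulates at every point of $\Lambda(\Gamma)$. If $s$ is injective, so is the extension given by Theorem \ref{thm.ext}, since it is a local diffeomorphism injective on a dense open set. By the first point it has no essential point. If $N$ is compact, there are no poles either, so the extension is an open embedding of $L$. It is onto if $L$ is compact. $\diamondsuit$

\section{Proof of Theorem \ref{thm.global}}\label{sec.global}

The first step is an equicontinuity argument, classical for developing maps \cite{KP}. Cover $L$ by finitely many compact sets $K_i\subset U_i$, where $\varphi_i:U_i\to V_i$ are charts as in Theorem \ref{thm.local}. Choose $\epsilon>0$ so that $V_i$ contains the spherical $\epsilon$-neighborhood of $\varphi_i(K_i)$. By the convergence property, $\Gamma$ is equicontinuous on $\Omega$. So every point of $\Omega$ lies in a ball $B\subset\Omega$ whose translates are disjoint and have diameter less than $\epsilon$. If $z\in K_i\setminus\Lambda$ and $s(z)\in\pi(B)$, then $\varphi_i(z)\in\gamma B\subset V_i\cap\Omega$ for some $\gamma\in\Gamma$. Thus $s$ has a section over $\pi(B)$ through $z$. Hence $s$ is a covering map.

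Assume the condition on loops. By (\ref{eq.contract}) and because $z^-\notin\Omega$, any loop of $\Omega$ has a translate arbitrarily close to $\varphi(x)$, where $x$ is the given essential point. The projection of this translate to $N$ is the image under $s$ of a contractible loop. So $\Omega$ is simply connected.

The charts $\varphi_i$ differ locally by elements of $\Gamma$. They define a developing map $D:\tilde L\to\Sn$ on the universal cover, with holonomy group $\Gamma'\subset\Gamma$. The set $D^{-1}(\Omega)$ is the preimage of $\lss$. It is dense and connected, because $\Lambda$ is avoidable. The map $D:D^{-1}(\Omega)\to\Omega$ is a morphism of connected coverings of $N$, hence a covering, hence a bijection. So $D$ is injective, and $L=\Omega'/\Gamma'$ with $\Omega'=D(\tilde L)\supset\Omega$. The action of $\Gamma'$ on $\Omega'$ is free, proper and cocompact, so $\Omega'$ is a closed subset of $\Omega(\Gamma')$. It is also dense, and therefore $\Omega'=\Omega(\Gamma')$. $\diamondsuit$

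\section{Counterexamples}\label{sec.counter}

\subsection{Proof of Proposition \ref{prop.necessary}}

By Lemma \ref{lem.avoid}, there is a connected open set $U$ such that $U\setminus\Lambda$ is a disjoint union of nonempty open sets $U_1,U_2$. Some point $x\in U\cap\Lambda$ lies in both closures. Form $N$ by gluing a copy $U'$ of $U$ to $\lss$ along $U_1$. Since $U_1$ is closed in $U\setminus\Lambda$, the space $N$ is Hausdorff. It is a connected analytic Riemannian manifold, with a natural local isometry to $L$. The only point of $N$ above $x$ is its copy $x'\in U'$. Sequences of $U_1$ tending to $x$ converge in $N$ to $x'$. Sequences of $U_2$ do not, as they stay outside $U'$. So $x$ is essential for the inclusion $\lss\to N$. $\diamondsuit$

\subsection{Configurations}

We turn to Theorem \ref{thm.counter}. The plan is to start from a local isometry which jumps across a wall, and to pierce the wall by tunnels. Each tunnel winds many times around tiny Volterra dislocations (see \cite{KM} for this classical notion), and the accumulated holonomy absorbs the jump. This creates new walls, which are pierced in turn.

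Let $L$ and $N$ be two copies of $\R^n/{\bf Z}^n$. Distances, balls and Hausdorff measures refer to the flat metric, which is harmless since all metrics below are bi-Lipschitz to it. A \emph{coframe} is an $\R^n$-valued $1$-form $\theta$ which is invertible at each point. It defines the metric $|\theta|^2$. Where $d\theta=0$, it is the differential of local coordinates, unique up to translation.

A \emph{configuration} consists of:
\begin{itemize}
\item coframes $\theta_L$ on $L$ and $\theta_N$ on $N$;
\item a connected open set $F\subset N$ on which $d\theta_N=0$, and a closed ball $Z\subset F$ on which $\theta_N=dx$;
\item a nonempty compact set $W\subset L$ with $\HH^{n-1}(W)<1$;
\item a smooth map $s:L\setminus W\to N\setminus Z$ with $s^*\theta_N=\theta_L$, such that $\Clust(x)\subset F\setminus Z$ for all $x\in W$.
\end{itemize}
The ball $Z$ is room reserved for later use. Call $x\in L$ \emph{admissible} if $\Clust(x)\subset F\setminus Z$. Since $N$ is compact, the admissible points form an open neighborhood of $W$. On it $d\theta_L=0$, because $L\setminus W$ is dense.

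The assumption on $\mu$ is used only in the following form:
\begin{equation}\label{eq.mu}
\text{for every $k\geq1$, there are arbitrarily small $\rho>0$ with }\mu(\rho^k)\geq\rho.
\end{equation}

\subsection{Digging a tunnel}

\begin{lemma}\label{lem.tunnel}
Fix a configuration, points $y_1,y_2\in F\setminus Z$, an integer $k\geq1$ and $\epsilon>0$. Let $e$ be a straight line of unit speed such that $x=e(0)$ is admissible and $e(t)\notin W$ for small $t\neq0$. There are arbitrarily small $\rho>0$ such that, if $B$ is the closed ball of center $x$ and radius $\rho$, one can find a new configuration (marked with tildes) and a path $c:[-\rho,\rho]\to B\setminus\tilde W$ with these properties:
\begin{enumerate}
\item $\tilde\theta_L,\tilde W,\tilde s$ agree with $\theta_L,W,s$ outside $B$, and $\tilde\theta_N=\theta_N$ outside $Z$. Moreover $\tilde Z\subset Z$ and $F\setminus Z\subset\tilde F\setminus\tilde Z$.
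\item $\tilde\theta_L-\theta_L$ and $\tilde\theta_N-\theta_N$ have $C^k$ norm less than $\epsilon$.
\item $c(\pm\rho)=e(\pm\rho)$, and $d(c(t),c(t'))\leq2\mu(|t-t'|)$.
\item $\tilde s\circ c$ passes within $\epsilon$ of $y_1$ and of $y_2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Implied constants are independent of $\rho$. By (\ref{eq.mu}), we can take $\rho$ as small as needed with $\mu(\rho^{k+4})\geq\rho$. In particular, all points of $B$ are admissible.

{\it Step 1: a route in $N$.} Let $\xi$ be coordinates near $x$ with $d\xi=\theta_L$ and $\xi(x)=0$. For $y\in F$ and small $w\in\R^n$, let $y+w$ be the translate of $y$ by $w$ in coordinates whose differential is $\theta_N$. The path $s\circ e$ has bounded speed, so it has one-sided limits $y_\pm\in F\setminus Z$ at $0$, and
$$s(e(\pm\rho))=y_\pm+\xi(e(\pm\rho)).$$
Since $F\setminus Z$ is connected, it contains a polygonal path $\Pi:[0,m]\to F\setminus Z$ from $y_-$ to $y_+$ through $y_1$ and $y_2$, with $\theta_N(\Pi')$ equal to a constant $v_i$ on $(i-1,i)$. Put $v(\tau)=\int_0^\tau\theta_N(\Pi')$. These choices do not depend on $\rho$.

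{\it Step 2: the dislocations.} In the open unit ball, choose $m$ disjoint small balls away from the diameter parallel to $e$. In the $i$-th one, with centered coordinates $(x',x_n)\in\R^{n-1}\times\R$, put
$$\eta_i=\chi(|x'|)\,\zeta(x_n)\,dx_n.$$
Here $\chi$ and $\zeta$ are bump functions with small support, $\chi=1$ near $0$, and $\int\zeta=1$. The form $d\eta_i$ is supported in a ring $Q_i=\{r_1\leq|x'|\leq r_2,\ |x_n|\leq r_2\}$. The complement of $Q=\bigcup Q_i$ in the open unit ball is connected. It contains loops $\ell_i$, based at the center, with $\int_{\ell_i}\eta_j=\delta_{ij}$: let $\ell_i$ run once along the axis of the $i$-th ring. Carry these objects to $B$ by a homothety, and set
$$M=\lceil\rho^{-k-2}\rceil,\qquad\beta=\frac1M\sum_{i=1}^m v_i\,\eta_i,\qquad\tilde\theta_L=\theta_L+\beta.$$
Then $\|\beta\|_{C^k}=O(\rho^{-k-1}/M)=O(\rho)$, and $\tilde\theta_L$ is closed near $B\setminus Q$.

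{\it Step 3: the path.} Go along $e$ from $e(-\rho)$ to $x$, then $M$ times around each of $\ell_1,\dots,\ell_m$ in turn, then along $e$ to $e(\rho)$. This path has length $O(M\rho)$. As $n\geq3$, an arbitrarily small perturbation turns it into a smooth embedded arc $c:[-\rho,\rho]\to B\setminus Q$ with the same ends, with interior in $\Int B$, and with speed $O(M)\leq\rho^{-k-3}$.

If $|t-t'|\geq\rho^{k+4}$, then $d(c(t),c(t'))\leq2\rho\leq2\mu(|t-t'|)$. Otherwise, concavity gives $\mu(|t-t'|)\geq\rho^{-k-3}|t-t'|\geq d(c(t),c(t'))$. This proves point 3.

{\it Step 4: the map in the tunnel.} Put
$$u(t)=\xi(c(t))+\int_{c|[-\rho,t]}\beta,\qquad\text{so that}\quad u'=\tilde\theta_L(c').$$
Each turn around $\ell_i$ adds $v_i/M$ to the integral, and the integral varies by $O(1/M)$ during a turn. Since $\beta$ is closed off $Q$, the perturbation of Step 3 changes the partial integrals arbitrarily little, and does not change the total integral $v(m)$. So there is a piecewise linear nondecreasing map $\tau$ from $[-\rho,\rho]$ onto $[0,m]$ such that $w(t)=u(t)-v(\tau(t))$ satisfies
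$$w(t)=O(\rho),\qquad w(\pm\rho)=\xi(e(\pm\rho)).$$
The path $\bar c(t)=\Pi(\tau(t))+w(t)$ lies in $F\setminus Z$, joins $s(e(-\rho))$ to $s(e(\rho))$, and passes within $O(\rho)$ of $y_1$ and $y_2$. It satisfies $\theta_N(\bar c')=u'=\tilde\theta_L(c')$.

Near each $c(t)$ there is a unique germ of map which pulls $\theta_N$ back to $\tilde\theta_L$ and sends $c(t)$ to $\bar c(t)$. Because $c$ is embedded, these germs fit together to a map $f$ from a neighborhood of $c$ to $F\setminus Z$, with $f^*\theta_N=\tilde\theta_L$ and $f\circ c=\bar c$. By uniqueness, $f=s$ on neighborhoods of the two ends of $c$, which we choose disjoint from $W$.

Cover $c$ by open balls of radius $r$ centered on it, their number being at most a constant times $1/r$, and let $O$ be their union. Then $\HH^{n-1}(\partial O)\to0$ as $r\to0$, since $n\geq3$. For small $r$, the set $\overline O$ misses $Q$ and lies in the domain of $f$, and $\overline O\setminus\Int B$ lies in the above neighborhoods of the ends.

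{\it Step 5: the new configuration.} Let $z$ be the center of $Z$. The map $\iota=z+\xi$ embeds $B$ in $\Int Z$. Set
$$\tilde\theta_N=\theta_N+\iota_*\beta,\qquad\tilde F=F\setminus\iota(Q),$$
and let $\tilde Z$ be a closed ball in $Z\setminus\iota(B)$. Then $\iota^*\tilde\theta_N=\tilde\theta_L$ and $\|\iota_*\beta\|_{C^k}=O(\rho)$. The set $\tilde F$ is connected, and $d\tilde\theta_N=0$ on it. Define
$$\tilde W=(W\setminus\Int B)\cup(\partial B\setminus O)\cup(\partial O\cap B),\qquad
\tilde s=\begin{cases}s&\text{on }L\setminus(W\cup B),\\ f&\text{on }O\cap B,\\ \iota&\text{on }\Int B\setminus\overline O.\end{cases}$$
The set $\tilde W$ is compact and nonempty, and $\HH^{n-1}(\tilde W)<1$ for small $\rho$ and $r$. The map $\tilde s$ is smooth on $L\setminus\tilde W$, since $f=s$ near $O\cap\partial B$. It misses $\tilde Z$ and satisfies $\tilde s^*\tilde\theta_N=\tilde\theta_L$.

At points of $\tilde W$, the cluster values coming from $s$ and $f$ lie in $F\setminus Z$. Those coming from $\iota$ lie in $\iota(B\setminus Q)$, because $\tilde W$ misses $Q$. Both sets are contained in $\tilde F\setminus\tilde Z$. So we have a configuration, and it satisfies points 1, 2 and 4.
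\end{pf}

\subsection{Proof of Theorem \ref{thm.counter}}

Start with $\theta_L=\theta_N=dx$ and $F=N$. Let $W_0$ be the boundary of a small ball $B_0$. Let $s$ be the identity outside $B_0$, and inside it a translation which moves $\overline B_0$ off itself. Let $Z$ be a closed ball in the interior of the copy of $B_0$ in $N$. This is a configuration. Fix distinct points $y_1,y_2\in N\setminus Z$, and put $X_0=L$.

{\it The induction.} Suppose that we have a configuration with wall $W_{j-1}$, and a compact neighborhood $X_{j-1}$ of $W_{j-1}$. Take a cubical subdivision of $L$ of mesh at most $1/j$, so fine that every cube meeting $W_{j-1}$ lies in $\Int X_{j-1}$ and consists of admissible points. A set of finite $\HH^{n-1}$ measure meets almost every line of a given direction in a finite set \cite[Theorem 7.7]{Ma}. After a generic translation, the $1$-skeleton ${\mathcal G}_j$ therefore meets $W_{j-1}$ in a finite set containing no vertex. Mark the points of this set. In each cube meeting $W_{j-1}$, also mark one point interior to an edge.

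Apply Lemma \ref{lem.tunnel} successively at the marked points, along the edges containing them, with $k=j$. Choose disjoint balls $B\subset\Int X_{j-1}$, each containing one marked point and meeting ${\mathcal G}_j$ in a diameter. By point 1 of the lemma, its hypotheses persist at the remaining marked points. Take $\epsilon<1/j$ so small that the total change of each coframe has $C^j$ norm less than $2^{-j}\epsilon_0$, for a small fixed $\epsilon_0$.

We obtain a configuration with wall $W_j\subset\Int X_{j-1}$. We also obtain a map
$$\Psi_j:{\mathcal G}_j\to L\setminus W_j,$$
equal to the paths $c$ on the diameters and to the identity elsewhere. Choose a compact neighborhood $X_j\subset\Int X_{j-1}$ of $W_j$ which misses $\Psi_j({\mathcal G}_j)$ and lies within $1/j$ of $W_j$. We also require it to be covered by an open cover of $W_j$, with diameters less than $1/j$, whose sum in the definition of $\HH^{n-1}$ is less than $1$.

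{\it The limit.} The coframes converge in $C^\infty$ to coframes, which define smooth metrics $g$ and $h$. The set $\Lambda=\bigcap X_j$ is compact and nonempty, and its flat measure $\HH^{n-1}(\Lambda)$ is at most $1$. After stage $j$, neither $s$ nor $\theta_L$ changes outside $X_j$. The coframe $\theta_N$ changes only in the reserved ball of stage $j$, which misses $s(L\setminus X_j)$. We thus get a local isometry $s:(\lss,g)\to(N,h)$.

Every $x\in\Lambda$ is at distance $O(1/j)$ from a tunnel of stage $j+1$. By point 4 of Lemma \ref{lem.tunnel}, both $y_1$ and $y_2$ belong to $\Clust(x)$. So every point of $\Lambda$ is essential.

{\it Avoidability.} If $a,b\in{\mathcal G}_j$ are joined in ${\mathcal G}_j$ by a path of length $\ell$, then
$$d(\Psi_j(a),\Psi_j(b))\leq\ell+4\mu(\ell).$$
To see this, apply point 3 of the lemma to the at most two diameters containing $a$ or $b$, and note that $\Psi_j$ fixes their ends. A smooth path in $L$ is a uniform limit of paths $c_j'$ in ${\mathcal G}_j$ whose speeds have a common bound $C\geq1$. The paths $\Psi_j\circ c_j'$ miss $\Lambda$ and have the same limit. By concavity, $\mu(Ct)\leq C\mu(t)$, and $t\leq\mu(t)/\mu(1)$ for $t\leq1$. So these paths have modulus $H\mu$ with $H$ independent of $j$, and $\Lambda$ is $\mu$-avoidable.

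{\it The metric $h$ is not conformally flat.} If it were, $g$ would be conformally flat by density, and (A) would hold. Proposition \ref{prop.branches} would then give local inverses of $s$ with arbitrarily small differential. This is impossible for a local isometry. $\diamondsuit$

\end{document}
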